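\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Asc}{\mathrm{Asc}}
\newcommand{\supp}{\mathrm{supp}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\NSym}{\mathbf{NSym}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Littlewood correspondences for Manin matrices}
\author{Claude}
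\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): Primary: 17B37, 16S37. Secondary: 15A15, 05E05, 16T10.}

\begin{abstract}
Jing, Liu and Zhang quantized Littlewood's three correspondences between immanants and Schur functions, together with Kostant's trace formula. They assume all the relations of the quantum coordinate algebra, with $q$ not a root of unity. We show that half of the relations suffice, over any field and for any $q\neq0$, once Schur functions are replaced by noncommutative ribbon Schur functions. We then find the exact range of the theory: the correspondences hold for the Manin matrices of a quadratic algebra if and only if the algebra is Koszul. In fact MacMahon's identity alone forces the Koszul property, which is the converse of a theorem of Hai and Lorenz. For $q$-Manin matrices the correspondences account for all identities among principal immanants, because the principal quantum minors generate a free algebra. We also prove that ribbons cannot be replaced by partitions. These results answer questions of Chervov, Falqui and Rubtsov.
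\end{abstract}
\maketitle

\section{Introduction}

Immanants interpolate between the determinant and the permanent. For an irreducible character $\chi^\lambda$ of $\Sym_n$ and a matrix $X=(x_{ij})$ with commuting entries, one puts
\[
\Imm_{\chi^\lambda}(X)=\sum_{\si\in\Sym_n}\chi^\lambda(\si)\,x_{1\si(1)}\cdots x_{n\si(n)}.
\]
Littlewood \cite{Li} found three rules that turn Schur functions into immanants. By the first two, an identity among Schur functions yields an identity among the immanants of complementary principal submatrices, or of principal submatrices with repeated indices. By the third, the normalized principal $\lambda$-immanants add up to the Schur function $s_\lambda$ of the eigenvalues. The identities of Merris--Watkins \cite{MW} and Goulden--Jackson \cite{GJ} are instances of these rules. Kostant \cite{Ko} identified the immanant with a trace on a zero weight space.

Konvalinka and Skandera \cite{KS} quantized some of these identities. Jing, Liu and Zhang \cite{JLZ1} obtained all three correspondences for the generator matrix $X$ of the quantum coordinate algebra $A_q(\Mat_n)$, with $q$ not a root of unity. They also extended Kostant's formula to the weight $\mu$ of an arbitrary multiset $I$:
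\begin{equation}\label{e:JLZ}
\frac{\Imm_{\chi_q^\lambda}(X_I)}{m_{q^2}(I)}=\tr\,(\Pc_\mu\ot1)\circ\Delta\circ\Pc_\mu|_{U^\lambda}.
\end{equation}
Here $U^\lambda$ is the irreducible comodule, $\Pc_\mu$ is the projection onto the weight space, and $m_{q^2}(I)$ is a product of $q^2$-factorials. Their later papers \cite{JLZ2,JLZ3} treat supermatrices and quantum supermatrices. In all three papers the product $X_1\cdots X_m$ commutes with a semisimple Hecke algebra or group algebra.

One consequence of the correspondences, MacMahon's master theorem, is known to need much less. Call $X$ a \emph{$q$-Manin matrix} if
\begin{equation}\label{e:manin}
\begin{aligned}
x_{il}x_{ik}&=q\,x_{ik}x_{il}&&(k<l),\\
x_{ik}x_{jl}-q^{-1}x_{il}x_{jk}&=x_{jl}x_{ik}-q\,x_{jk}x_{il}&&(i<j,\ k<l).
\end{aligned}
\end{equation}
These are half of the relations of $A_q(\Mat_n)$. Up to transposition they define the right-quantum matrices, for which Garoufalidis, L\^e and Zeilberger \cite{GLZ} proved the master theorem. Every quadratic algebra $A$ has its own Manin matrices \cite{Ma}, and Hai and Lorenz \cite{HL} proved the master theorem whenever $A$ is Koszul. Chervov, Falqui and Rubtsov \cite[\S9.3]{CFR} asked whether immanants and Schur functions extend to Manin matrices. They also asked whether the noncommutative Schur functions of \cite{GKL} are related to symmetrized immanants, or to immanants of some other kind.

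In this paper we extend the three correspondences and the trace formula to $q$-Manin matrices, over any field and for any $q\ne0$. The immanants are now indexed by ribbons, that is, by subsets $D\subseteq[m-1]$. For a multiset $I$ of $m$ elements of $[n]$ we define
\begin{equation}\label{e:def}
\imm_D(X_I)=\sum_{(u,\si)}(-1)^{|\Asc(u)|-|D|}(-q)^{-l(\si)}\,x_{u_1u_{\si(1)}}\cdots x_{u_mu_{\si(m)}}.
\end{equation}
The sum runs over the distinct rearrangements $u$ of $I$ and the $\si\in\Sym_m$ such that $D\cup\supp(\si)=\Asc(u)$. Here $\Asc(u)=\{i\mid u_i<u_{i+1}\}$, and $\supp(\si)$ is the set of indices of the simple reflections in a reduced word for $\si$. No denominator occurs. We prove (Theorem \ref{t:trace}) that
\[
\imm_D(X_I)=\tr\,(\Pc_\mu\ot1)\circ\Delta\circ\Pc_\mu|_{U^D}
\]
for the ribbon comodule $U^D$. Littlewood's correspondences hold between these immanants and the noncommutative ribbon Schur functions (Corollary \ref{c:LMW} and Theorem \ref{t:III}). In $A_q(\Mat_n)$ they reduce to those of \cite{JLZ1}, now without any restriction on $q$ or on the field (Theorems \ref{t:RTT} and \ref{t:allq}).

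Our main result determines how far the theory goes. For the generic Manin matrix of an arbitrary quadratic algebra $A$ we show (Theorem \ref{t:main}) that
\begin{equation}\label{e:equiv}
A\text{ is Koszul}\iff\text{correspondence II holds}\iff\text{MacMahon's identity holds}.
\end{equation}
In particular the theorem of Hai and Lorenz has a converse. This is in contrast with the numerical situation. At the identity matrix, MacMahon's identity becomes the relation $H_A(t)H_{A^!}(-t)=1$ between Hilbert series, which does not imply the Koszul property \cite{Po,Ro}.

Two further results show that the $q$-Manin correspondences are best possible. First, they are complete. The $2^n-1$ principal quantum minors of the generic $q$-Manin matrix generate a free algebra (Theorem \ref{t:free}). Hence every polynomial identity among the immanants \eqref{e:def} follows from correspondence II and the vanishing of minors with a repeated index. Second, ribbons are unavoidable (Theorem \ref{t:nogo}). No lifts of the immanants of \cite{JLZ1} satisfy the identities of ordinary Schur functions. For $n\geq|\lambda|$, the comodule $U^\lambda$ lifts only when $\lambda$ is a hook, and the sum of the symmetrized $\lambda$-immanants is a noncommutative symmetric function only when $\lambda$ is a row, a column or $(2,1)$.

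The closest earlier work on the comodules is that of Kriegk and Van den Bergh \cite{KV}, who described the comodule category of Manin's bialgebra when $A$ is Koszul; see also \cite{RV}. VandeBogert \cite{Va} studied the spaces $U^D$ for general algebras and characterized the Koszul property by exact sequences among them. The forward implications in \eqref{e:equiv} rest on this known structure, refined by weights. To our knowledge, the passage from MacMahon's identity back to the Koszul property, the formula \eqref{e:def}, and Theorems \ref{t:free} and \ref{t:nogo} are new.

Section 2 collects what we need about Manin matrices, ribbons and Koszul algebras. Section 3 contains the trace formula. In Section 4 we prove \eqref{e:equiv}, correspondences I and II, and their completeness. Section 5 treats the Bethe subalgebra, the Goulden--Jackson identities and correspondence III. Section 6 returns to ordinary Schur functions.

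\section{Manin matrices and noncommutative symmetric functions}

\subsection{The bialgebra $\Mc(A)$}
Let $\Bbbk$ be any field and let $V$ have basis $e_1,\dots,e_n$. Fix a subspace $Q\subseteq V\ot V$ and let $A=T(V)/(Q)=\bigoplus_mA_m$. In $V^{\ot m}$ put
\[
Q_i=V^{\ot(i-1)}\ot Q\ot V^{\ot(m-i-1)},\qquad 1\le i\le m-1.
\]
An $n\times n$ matrix $X$ over a $\Bbbk$-algebra $B$ defines the map $X_1\cdots X_m$ from $V^{\ot m}$ to $V^{\ot m}\ot B$, given by
\[
e_{j_1}\ot\cdots\ot e_{j_m}\mapsto\sum e_{i_1}\ot\cdots\ot e_{i_m}\ot x_{i_1j_1}\cdots x_{i_mj_m}.
\]
We call $X$ an \emph{$A$-Manin matrix} if $X_1X_2(Q)\subseteq Q\ot B$. Let $\Mc(A)$ be the algebra with generators $x_{ij}$ and these quadratic relations. It is a bialgebra with $\Delta(x_{ij})=\sum_kx_{ik}\ot x_{kj}$ \cite{Ma}. Its generator matrix is the \emph{generic} $A$-Manin matrix. An identity that holds for it holds for every $A$-Manin matrix.

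Regard the monomials of degree $m$ in the $x_{ij}$ as the matrix entries on $\End(V^{\ot m})$. The relations placed in positions $i,i+1$ span the annihilator of the stabilizer of $Q_i$. Hence the coalgebra $\Mc(A)_m$ is dual to the algebra
\[
\Sc_m=\{f\in\End(V^{\ot m})\mid f(Q_i)\subseteq Q_i\text{ for all }i\},
\]
and its comodules are the $\Sc_m$-modules.

Give the $e_i$ weights in an abelian group $\Gamma$ so that $Q$ is homogeneous. The choice $\Gamma=0$ is always allowed. The projection $\Pc_\mu$ of $V^{\ot m}$ onto the weight $\mu$ subspace lies in $\Sc_m$. For a finite-dimensional $\Sc_m$-module $U$ with coaction $\Delta$ we write
\[
\tr_\mu U=\tr\,(\Pc_\mu\ot1)\circ\Delta\circ\Pc_\mu|_U\in\Mc(A)_m,\qquad \tr U=\sum_\mu\tr_\mu U.
\]
Thus $\tr_\mu U$ is the functional $f\mapsto\tr(\Pc_\mu f|_U)$ on $\Sc_m$. It is additive in exact sequences. Matrix coefficients of a tensor product are products of matrix coefficients, so
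\begin{equation}\label{e:mult}
\tr_\mu(U\ot U')=\sum_{\nu+\nu'=\mu}\tr_\nu U\cdot\tr_{\nu'}U'.
\end{equation}
Let $\Lambda^k=Q_1\cap\dots\cap Q_{k-1}\subseteq V^{\ot k}$, with $\Lambda^1=V$. We put $\alpha_0=\beta_0=1$ and
\[
\alpha_k=\tr\Lambda^k,\qquad\beta_k=\tr A_k .
\]

\subsection{$q$-Manin matrices}
Let $q\in\Bbbk^\times$ and let $Q$ be spanned by the tensors $e_i\ot e_j-q^{-1}e_j\ot e_i$ with $i<j$. Then $A$ is the quantum affine space, and the $A$-Manin relations are \eqref{e:manin}. We write $\Mc_q(n)$ for $\Mc(A)$. Here we take $\Gamma=\mathbb Z^n$ and identify a multiset $I=(i_1\le\dots\le i_m)$ with its weight $\mu$. The union of multisets is written as a sum.

A tensor $\sum_uc_u\,e_{u_1}\ot\cdots\ot e_{u_m}$ lies in $Q_i$ exactly when $c_u=0$ for $u_i=u_{i+1}$, and exchanging $u_i<u_{i+1}$ multiplies $c_u$ by $-q^{-1}$. So the weight space $\Lambda^m_\mu$ is zero if $I$ has a repeated index. Otherwise it is a line, and
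\begin{equation}\label{e:det}
\tr_\mu\Lambda^m={\det}_q(X_I)=\sum_{\si\in\Sym_m}(-q)^{-l(\si)}x_{i_1i_{\si(1)}}\cdots x_{i_mi_{\si(m)}}.
\end{equation}
We set ${\det}_q(X_I)=0$ if $I$ has a repeated index. The weight $\mu$ subspace of $A_m$ is a line for every $I$, and it gives the normalized permanent
\[
\tr_\mu A_m=\per^0_q(X_I)=\sum_uq^{\mathrm{inv}(u)}x_{u_1i_1}\cdots x_{u_mi_m},
\]
where $u$ runs over the distinct rearrangements of $I$.

As in \cite{JLZ1}, let $\check R(e_i\ot e_i)=q\,e_i\ot e_i$ and, for $i<j$,
\[
\check R(e_i\ot e_j)=e_j\ot e_i,\qquad\check R(e_j\ot e_i)=e_i\ot e_j+(q-q^{-1})e_j\ot e_i .
\]
The Hecke algebra $\mathcal H_m$ acts on $V^{\ot m}$ by $T_i\mapsto\check R_{i,i+1}$, and $A_q(\Mat_n)$ is defined by $\check RX_1X_2=X_1X_2\check R$. Since $Q$ is the image of $q-\check R$, the bialgebra $A_q(\Mat_n)$ is a quotient of $\Mc_q(n)$. The immanants in \eqref{e:JLZ} are
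\[
\Imm_\chi(X_I)=\langle I\mid\chi X_1\cdots X_m\mid I\rangle,\qquad |I\rangle=e_{i_1}\ot\cdots\ot e_{i_m},
\]
where a character $\chi$ is identified with $\sum_\si\chi(T_{\si^{-1}})T_\si$. The normalizing factor is $m_{q^2}(I)=\sum_\tau q^{2l(\tau)}$, summed over the stabilizer of $I$ in $\Sym_m$.

\subsection{Ribbons}
A \emph{ribbon} of size $m$ is a subset $D\subseteq[m-1]$. We draw it with boxes $1,\dots,m$, where box $i+1$ is directly above box $i$ if $i\in D$, and directly to its right otherwise. Let $c_1,\dots,c_l$ be its column lengths and $r_1,\dots,r_k$ its row lengths, in the order of the boxes.

The algebra $\NSym$ of noncommutative symmetric functions \cite{GKL} is the free associative algebra on $\mathbf e_1,\mathbf e_2,\dots$. Put $\mathbf e_D=\mathbf e_{c_1}\cdots\mathbf e_{c_l}$. The \emph{ribbon Schur functions}
\begin{equation}\label{e:ribbon}
\mathbf r_D=\sum_{D'\supseteq D}(-1)^{|D'|-|D|}\mathbf e_{D'}
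\end{equation}
form, together with $1$, a basis of $\NSym$. In size $m$ we have $\mathbf r_{[m-1]}=\mathbf e_m$, and we put $\mathbf h_m=\mathbf r_\varnothing$. If $C$ has size $a$, then
\begin{gather}
\mathbf r_C\,\mathbf r_D=\mathbf r_{C\cup(D+a)}+\mathbf r_{C\cup\{a\}\cup(D+a)},\label{e:prod}\\
\mathbf e_D=\sum_{D'\supseteq D}\mathbf r_{D'},\qquad\mathbf h_{r_1}\cdots\mathbf h_{r_k}=\sum_{D'\subseteq D}\mathbf r_{D'}.\label{e:eh}
\end{gather}
The \emph{commutative image} of an element of $\NSym$ is obtained by sending $\mathbf e_k$ to the $k$th elementary symmetric function. That of $\mathbf r_D$ is the skew Schur function $s_D$ of the ribbon. By \cite{Ge}, the multiplicity of $s_\lambda$ in $s_D$ is the number of standard tableaux of shape $\lambda$ with descent set $D$.

\subsection{Koszul algebras}
We call subspaces $Q_1,\dots,Q_N$ of a finite-dimensional space $W$ \emph{split} if there is a decomposition
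\begin{equation}\label{e:split}
W=\bigoplus_{D\subseteq[N]}W_D\qquad\text{with}\qquad Q_i=\bigoplus_{D\ni i}W_D .
\end{equation}
We use Backelin's criterion \cite[Ch.~2, Theorem 4.1, and Ch.~1, Proposition 7.1]{PP}: the algebra $A$ is Koszul if and only if the subspaces $Q_1,\dots,Q_{m-1}$ of $V^{\ot m}$ are split for every $m$. A quadratic algebra with a PBW basis is Koszul \cite[Ch.~4]{PP}. In particular the quantum affine space is Koszul for all $\Bbbk$ and $q$.

\section{Ribbon immanants and the trace formula}

For a ribbon $D$ of size $m$ put
\[
\Lambda_D=\bigcap_{i\in D}Q_i,\qquad N_D=\sum_{j\notin D}Q_j,\qquad U^D=\Lambda_D/(\Lambda_D\cap N_D).
\]
These are $\Sc_m$-modules, and $U^D$ is the image of the natural map
\begin{equation}\label{e:young}
\Lambda_D=\Lambda^{c_1}\ot\cdots\ot\Lambda^{c_l}\longrightarrow V^{\ot m}/N_D=A_{r_1}\ot\cdots\ot A_{r_k}.
\end{equation}
The extreme cases are $U^{[m-1]}=\Lambda^m$ and $U^\varnothing=A_m$. The first assertion of the next lemma is contained in \cite{KV}.

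\begin{lemma}\label{l:koszul}
Let $A$ be Koszul. The nonzero $U^D$ are the simple $\Sc_m$-modules, and
\begin{equation}\label{e:expand}
\tr_\mu U^D=\sum_{D'\supseteq D}(-1)^{|D'|-|D|}\tr_\mu\Lambda_{D'}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a decomposition \eqref{e:split} of $V^{\ot m}$. Then $\Lambda_D=\bigoplus_{D'\supseteq D}W_{D'}$ and $\Lambda_D\cap N_D=\bigoplus_{D'\supsetneq D}W_{D'}$. An operator lies in $\Sc_m$ exactly when it maps each $W_D$ into $\Lambda_D$. Therefore
\begin{equation}\label{e:blocks}
\Sc_m=\bigoplus_{D\subseteq D'}\Hom(W_D,W_{D'}),
\end{equation}
and $f\in\Sc_m$ acts on $U^D\cong W_D$ by its diagonal block. The off-diagonal blocks form a nilpotent ideal, which gives the first assertion. Also
\[
\tr(f|_{\Lambda_D})=\sum_{D'\supseteq D}\tr(f|_{U^{D'}}).
\]
Replacing $f$ by $\Pc_\mu f$ and applying M\"obius inversion, we obtain \eqref{e:expand}.
\end{proof}

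\begin{theorem}\label{t:trace}
Let $\Bbbk$ be any field, $q\in\Bbbk^\times$, and $X$ a $q$-Manin matrix. For every ribbon $D$ of size $m$ and every multiset $I$ of size $m$ and weight $\mu$,
\[
\imm_D(X_I)=\tr\,(\Pc_\mu\ot1)\circ\Delta\circ\Pc_\mu|_{U^D}.
\]
\end{theorem}

\begin{proof}
By \eqref{e:mult} and \eqref{e:det},
\[
\tr_\mu\Lambda_{D'}=\sum_{\Asc(u)\supseteq D'}\ \sum_{\supp(\si)\subseteq D'}(-q)^{-l(\si)}x_{u_1u_{\si(1)}}\cdots x_{u_mu_{\si(m)}},
\]
where $u$ runs over the rearrangements of $I$. Substitute this in \eqref{e:expand}. The term of $(u,\si)$ is multiplied by the sum of $(-1)^{|D'|-|D|}$ over all $D'$ with
\[
D\cup\supp(\si)\subseteq D'\subseteq\Asc(u).
\]
This sum vanishes unless the two bounds are equal, and we are left with \eqref{e:def}.
\end{proof}

For example, $\imm_{[m-1]}={\det}_q$ and $\imm_\varnothing=\per_q^0$. For $m=2$ the latter equality reads $x_{22}x_{11}+q^{-1}x_{12}x_{21}=x_{11}x_{22}+qx_{21}x_{12}$, which is one of the relations \eqref{e:manin}.

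The ribbon immanants can also be written with idempotents of the Hecke algebra. Suppose that $\Bbbk$ can be ordered, as $\mathbb R$ and $\mathbb Q(q)$ can. Let $a_D$ be the antisymmetrizing idempotent of the subalgebra generated by the $T_i$ with $i\in D$. Let $b_D$ be the symmetrizing idempotent for the $T_j$ with $j\notin D$. We regard the Young symmetrizer $Y=a_Db_D$ as an operator on $V^{\ot m}$.

\begin{proposition}
There is an idempotent $\Ec_D$, polynomial in $Y$, with the same image and kernel as $Y$. For every $q$-Manin matrix $X$,
\begin{equation}\label{e:hecke}
\sum_{\si\in\Sym_m}\langle I\mid T_\si\,\Ec_D\,X_1\cdots X_m\,T_{\si^{-1}}\mid I\rangle=m_{q^2}(I)\,\imm_D(X_I).
\end{equation}
\end{proposition}

\begin{proof}
The operator $\check R$ is symmetric for the standard inner product. So $a=a_D$ and $b=b_D$ are orthogonal projections, with $\operatorname{im}a=\Lambda_D$ and $\ker b=N_D$. If $Y^2v=0$, then $(bab)^2v=0$, hence $babv=0$, and hence $Yv=0$ because $bab=Y^*Y$. Thus $\ker Y^2=\ker Y$, and $\Ec_D$ exists by Fitting's lemma.

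The image of $\Ec_D$ lies in $\Lambda_D$, its kernel contains $N_D$, and its rank is $\operatorname{rank}(ba)=\dim U^D$. Therefore $\Ec_D$ restricts on $\Lambda_D$ to a projection along $\Lambda_D\cap N_D$. It follows that $\tr(\Ec_Df)=\tr(f|_{U^D})$ for all $f\in\Sc_m$.

Factor $\si^{-1}=\rho\tau$, where $\tau$ stabilizes $I$ and $\rho$ is a minimal coset representative. Then $T_{\si^{-1}}|I\rangle=q^{l(\tau)}|\rho I\rangle$. Hence $\sum_\si T_{\si^{-1}}|I\rangle\langle I|T_\si=m_{q^2}(I)\Pc_\mu$. The left side of \eqref{e:hecke} is therefore $m_{q^2}(I)\tr_\mu U^D$.
\end{proof}

In $A_q(\Mat_n)$ the factor $T_{\si^{-1}}$ moves through $X_1\cdots X_m$. The left side of \eqref{e:hecke} then becomes $\Imm_\chi(X_I)$ with $\chi=\sum_\si T_\si\Ec_DT_{\si^{-1}}$.

For an arbitrary quadratic algebra $A$ we take Theorem \ref{t:trace} as the definition. Thus for $F=\sum_D\gamma_D\mathbf r_D$ we put
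\[
\imm_{F,\mu}(X)=\sum_D\gamma_D\tr_\mu U^D,
\]
and $\imm_{1,\mu}=\delta_{\mu,0}$. For $q$-Manin matrices we also write $\imm_F(X_I)$.

\section{Littlewood correspondences I and II}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $A$ be a quadratic algebra over any field and let $X$ be the generic $A$-Manin matrix. The following are equivalent.
\begin{enumerate}
\item The algebra $A$ is Koszul.
\item \textup{(Littlewood correspondence II)} For all $F,G\in\NSym$ and all $\mu$,
\begin{equation}\label{e:II}
\imm_{FG,\mu}(X)=\sum_{\nu+\nu'=\mu}\imm_{F,\nu}(X)\,\imm_{G,\nu'}(X).
\end{equation}
\item The expansion \eqref{e:expand} holds for all ribbons $D$ and all $\mu$.
\item \textup{(MacMahon's identity)} $\bigl(\sum_k(-t)^k\alpha_k\bigr)\bigl(\sum_kt^k\beta_k\bigr)=1$.
\end{enumerate}
\end{theorem}

We prove the theorem in the next subsection. For the quantum affine space it gives the following statement, in which the case $I=[n]$ is correspondence I.

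\begin{corollary}\label{c:LMW}
Let $X$ be a $q$-Manin matrix and $I$ a multiset of size $m$. A relation of degree $m$ among noncommutative ribbon Schur functions remains true when each product $\mathbf r_{D_1}\cdots\mathbf r_{D_s}$ is replaced by
\[
\sum_{I_1+\dots+I_s=I}\imm_{D_1}(X_{I_1})\cdots\imm_{D_s}(X_{I_s}),
\]
where $|I_j|$ is the size of $D_j$. In particular, \eqref{e:eh} gives the Littlewood--Merris--Watkins identities
\begin{align*}
\sum_{D'\supseteq D}\imm_{D'}(X_I)&=\sum_{\substack{I_1+\dots+I_l=I\\|I_j|=c_j}}{\det}_q(X_{I_1})\cdots{\det}_q(X_{I_l}),\\
\sum_{D'\subseteq D}\imm_{D'}(X_I)&=\sum_{\substack{I_1+\dots+I_k=I\\|I_j|=r_j}}\per^0_q(X_{I_1})\cdots\per^0_q(X_{I_k}).
\end{align*}
\end{corollary}

\subsection{The proof of Theorem \ref{t:main}}
The difficulty lies in (4)$\Rightarrow$(1). MacMahon's identity asserts only that an Euler characteristic vanishes, and different homology groups could cancel. We exclude this by finding an operator whose trace detects a single homology class. The proof uses a Rees module as in \cite{Kl}, which is squarefree in the sense of \cite{Ya}. The idea of splitting off a syzygy of the residue field comes from the structure theory of Buchsbaum modules \cite{Go}.

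\begin{lemma}\label{l:key}
Let $Q_1,\dots,Q_N$ be subspaces of a finite-dimensional space $W$, and put $\Lambda_D=\bigcap_{i\in D}Q_i$. Suppose that they are not split, but become split when any one of them is omitted. Then there is an idempotent $f\in\End(W)$ that preserves every $Q_i$ and satisfies
\[
f(W)\subseteq Q_1+\dots+Q_N,\qquad\sum_{D\subseteq[N]}(-1)^{|D|}\tr(f|_{\Lambda_D})=\pm1 .
\]
\end{lemma}

\begin{proof}
Give $S=\Bbbk[t_1,\dots,t_N]$ its $\mathbb Z^N$-grading. All module maps below preserve degrees. Let $\one_D$ be the indicator vector of $D$, and $\one=\one_{[N]}$. Consider the submodule
\[
M=\bigoplus_{a\in\mathbb N^N}\Lambda_{\{i\mid a_i=0\}}\,t^a\subseteq W\ot S .
\]
Its component of degree $\one-\one_D$ is $\Lambda_D$.

\emph{Step 1: the resolution.} Multiplication by $t_j$ is bijective from $M_a$ to $M_{a+\one_{\{j\}}}$ whenever $a_j\ge1$. An $\mathbb N^N$-graded module with this property is generated in degrees belonging to $\{0,1\}^N$. The property passes to the kernel of its minimal free cover. So all generators in the minimal free resolution
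\[
0\to F_p\to\dots\to F_0\to M\to0,\qquad F_p\neq0,
\]
have degrees in $\{0,1\}^N$. By Hilbert's syzygy theorem, $p\le N$.

If $M$ had a homogeneous basis $\{w_st^{a(s)}\}$, then the $w_s$ would be a basis of $W$, and those with $a(s)_i=0$ would be a basis of $Q_i$. The subspaces would then be split. Hence $p\ge1$. On the other hand, the component of $M[t_j^{-1}]$ in degree $a$ is $\Lambda_{\{i\ne j\mid a_i=0\}}$. A decomposition \eqref{e:split} for the subspaces other than $Q_j$ therefore shows that $M[t_j^{-1}]$ is free over $S[t_j^{-1}]$.

\emph{Step 2: the dual complex.} Let $F^i$ be the dual of $F_i$, and let $H^i=\mathrm{Ext}_S^i(M,S)$ be the cohomology of $F^\bullet$. The generators of $F^i$ have degrees in $\{-1,0\}^N$. Thus $H^i_a=0$ unless $a\ge-\one$. If $a_j\ge0$, multiplication by $t_j$ is bijective from $F^\bullet_a$ to $F^\bullet_{a+\one_{\{j\}}}$, so $H^i_a$ embeds in $H^i[t_j^{-1}]$. This localization is zero for $i\ge1$ by Step 1. Consequently
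\begin{equation}\label{e:conc}
H^i\text{ is concentrated in degree }-\one\text{ for all }i\ge1 .
\end{equation}
Minimality and Nakayama's lemma give $H^p\ne0$. Hence $H^p$ has a direct summand $\kappa$ that is a copy of $\Bbbk$ in degree $-\one$.

\emph{Step 3: a direct summand.} Let $K^0\to\dots\to K^p\to\kappa\to0$ be the end of the Koszul resolution of $\kappa$. The free module $K^i$ has one generator of degree $-\one+\one_J$ for each $J\subseteq[N]$ with $|J|=p-i$. By exactness of this resolution, the projection $H^p\to\kappa$ lifts to a map of complexes $\psi:F^\bullet\to K^\bullet$.

The inclusion $\kappa\to H^p$ also lifts to a map of complexes $\varphi:K^\bullet\to F^\bullet$. Indeed, let $\varphi^p$ be any lift, and suppose that $\varphi^p,\dots,\varphi^i$ have been constructed, with $i\ge1$. For a generator $g$ of $K^{i-1}$, the element $\varphi^i(dg)$ is a cocycle whose degree differs from $-\one$. By \eqref{e:conc} it is a coboundary, and we take a preimage as $\varphi^{i-1}(g)$.

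The composite $\psi\varphi$ is the identity on $K^p$. Suppose that it is the identity on $K^i$, and let $g$ be a generator of $K^{i-1}$. The component of $K^{i-1}$ containing $g$ is $\Bbbk g$, and $dg\ne0$. Hence $\psi\varphi(g)=g$. By induction $\psi\varphi=1$.

Dualizing again, we see that the dual of $K^\bullet$ is a direct summand of the complex $F_\bullet$. It is therefore a free resolution of a direct summand $M'$ of $M$. Its $i$th term has one generator of degree $\one-\one_J$ for each $J$ with $|J|=p-i$.

\emph{Step 4: the trace.} Let $f$ be the action on $M_\one=W$ of the projection of $M$ onto $M'$. This projection commutes with multiplication by $t^{\one_D}$, which is the inclusion $\Lambda_D\to W$. So $f$ preserves $\Lambda_D$ and has rank $\dim M'_{\one-\one_D}$ on it. Since $p\ge1$, no generator of $M'$ has degree $\one$. Hence $f(W)\subseteq\sum_iQ_i$.

The function $\delta(P)=\sum_D(-1)^{|D|}\dim P_{\one-\one_D}$ is additive in exact sequences. On the free module with one generator of degree $\one-\one_J$ it equals $\sum_{D\subseteq J}(-1)^{|D|}$, which is $1$ for $J=\varnothing$ and $0$ otherwise. The resolution of $M'$ gives $\delta(M')=(-1)^p$, as required.
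\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implication (1)$\Rightarrow$(3) is Lemma \ref{l:koszul}.

Let $\Phi$ be the algebra homomorphism from $\NSym$ to the group algebra $\Mc(A)[\Gamma]$ with $\Phi(\mathbf e_k)=\sum_\mu\tr_\mu\Lambda^k\,z^\mu$. By \eqref{e:mult} and \eqref{e:ribbon}, the coefficient of $z^\mu$ in $\Phi(\mathbf r_D)$ is the right side of \eqref{e:expand}. The linear map $\Psi(F)=\sum_\mu\imm_{F,\mu}(X)z^\mu$ agrees with $\Phi$ on $1$ and on the generators $\mathbf e_k$. So $\Psi$ is multiplicative if and only if $\Psi=\Phi$. This proves (2)$\Leftrightarrow$(3).

Inverting the first series in (4), we see that (4) is equivalent to
\begin{equation}\label{e:mac}
\tr A_m=\sum_{D\subseteq[m-1]}(-1)^{|D|}\tr\Lambda_D\qquad\text{for all }m\geq1.
\end{equation}
This is \eqref{e:expand} for $D=\varnothing$, summed over $\mu$. Hence (3)$\Rightarrow$(4).

Finally, suppose that $A$ is not Koszul. Let $m$ be the least degree in which $Q_1,\dots,Q_{m-1}$ are not split. After $Q_j$ is omitted, they are split by the tensor product of decompositions \eqref{e:split} of $V^{\ot j}$ and $V^{\ot(m-j)}$. So Lemma \ref{l:key} provides an operator $f\in\Sc_m$. It acts as zero on $A_m=V^{\ot m}/\sum_iQ_i$. Thus the left side of \eqref{e:mac} takes the value $0$ at $f$, while the right side takes the value $\pm1$. Hence (4) fails, in every characteristic.
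\end{proof}

\subsection{Completeness of the correspondences}

\begin{theorem}\label{t:free}
Let $A$ be a quadratic algebra all of whose tensor powers are domains. Then the elements $\tr_\mu\Lambda^k$, for $k\geq1$ and $\Lambda^k_\mu\ne0$, freely generate a free subalgebra of $\Mc(A)$. In particular this holds for the $2^n-1$ principal minors ${\det}_q(X_I)$ in $\Mc_q(n)$.
\end{theorem}

\begin{proof}
A word of degree $m$ in these elements is specified by a ribbon $D$ and by weights $\boldsymbol\mu=(\mu_1,\dots,\mu_l)$ for its columns. As a functional on $\Sc_m$ it is $f\mapsto\tr(P_{\boldsymbol\mu}f|_{\Lambda_D})$, where $P_{\boldsymbol\mu}$ projects $\Lambda_D$ onto $\Lambda^{c_1}_{\mu_1}\ot\cdots\ot\Lambda^{c_l}_{\mu_l}$. Suppose that
\begin{equation}\label{e:rel}
\sum_{D,\boldsymbol\mu}\gamma_{D,\boldsymbol\mu}\tr(P_{\boldsymbol\mu}f|_{\Lambda_D})=0\qquad\text{for all }f\in\Sc_m
\end{equation}
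is a nontrivial relation. Choose $(D,\boldsymbol\mu)$ with $\gamma_{D,\boldsymbol\mu}\ne0$ and $D$ minimal under inclusion. Let $v=v_1\ot\cdots\ot v_l$ with $0\ne v_s\in\Lambda^{c_s}_{\mu_s}$.

Let $k$ be the number of rows of $D$. Place $v_s$ in those factors of $A^{\ot k}$ that correspond to the rows met by column $s$, and put $1$ in the other factors. The image of $v$ under \eqref{e:young} is the product of these $l$ nonzero elements. As $A^{\ot k}$ is a domain, $v\notin N_D$.

Choose a functional $\xi$ on $V^{\ot m}$ with $\xi(N_D)=0$ and $\xi(v)=1$, and put $f(w)=\xi(w)v$. The operator $f$ has image in $Q_i$ for $i\in D$ and kills $Q_j$ for $j\notin D$. So $f\in\Sc_m$, and $f$ kills $\Lambda_{D'}$ unless $D'\subseteq D$. By minimality only $D$ contributes to \eqref{e:rel}. Its contribution is $\sum_{\boldsymbol\nu}\gamma_{D,\boldsymbol\nu}\xi(P_{\boldsymbol\nu}v)=\gamma_{D,\boldsymbol\mu}\neq0$, a contradiction.

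The tensor powers of the quantum affine space are iterated skew polynomial rings, hence domains. This gives the last assertion.
\end{proof}

\begin{corollary}
The subalgebra of $\Mc_q(n)$ generated by all $\imm_D(X_I)$ has the following defining relations: those obtained from \eqref{e:prod} by correspondence II, and $\imm_{[m-1]}(X_I)=0$ for each multiset $I$ of size $m$ with a repeated index.
\end{corollary}

\begin{proof}
Consider the abstract algebra with these generators and relations. The argument for (2)$\Rightarrow$(3) above expresses each generator through the $2^n-1$ generators that correspond to principal minors. Their images in $\Mc_q(n)$ satisfy no relation, by Theorem \ref{t:free}.
\end{proof}

The corollary concerns the generic $q$-Manin matrix. The immanants in the quotient $A_q(\Mat_n)$ satisfy further identities, and we do not describe all of them.

\section{Goulden--Jackson identities and Littlewood correspondence III}

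The \emph{Bethe subalgebra} $\mathfrak R(A)$ of $\Mc(A)$ is the subalgebra generated by the $\alpha_k$. In the determinants below, the factors of each term are taken in the order of the rows. The $(i,j)$ entry is understood to be $1$ for $j=i-1$ and $0$ for $j<i-1$.

\begin{theorem}\label{t:GJ}
Let $A$ be Koszul. For every ribbon $D$ the Goulden--Jackson identities
\[
\det(\alpha_{c_i+\dots+c_j})_{1\le i,j\le l}=\det(\beta_{r_i+\dots+r_j})_{1\le i,j\le k}=\sum_\mu\imm_{\mathbf r_D,\mu}(X)=\tr U^D
\]
hold. The elements $\tr U^D$ with $U^D\ne0$ form, together with $1$, a basis of $\mathfrak R(A)$. Moreover $\mathfrak R(A)$ is the space of all cocommutative elements of $\Mc(A)$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}, $\mathbf r_D\mapsto\tr U^D$ is a homomorphism from $\NSym$ onto $\mathfrak R(A)$. It sends $\mathbf e_k$ to $\alpha_k$ and $\mathbf h_k$ to $\beta_k$. The two determinants expand as signed sums over the ways of merging adjacent columns or adjacent rows. These sums are the images of the M\"obius inversions of \eqref{e:eh}, so both equal $\tr U^D$.

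An element of $\Mc(A)_m$ is cocommutative exactly when it vanishes on the commutators in $\Sc_m$. In \eqref{e:blocks}, an element of an off-diagonal block is its own commutator with a block projection, up to sign. So the cocommutative elements are spanned by the traces of the nonzero diagonal blocks. These are the $\tr U^D$, and they are linearly independent.
\end{proof}

For a $q$-Manin matrix, $\alpha_k$ is the sum of the principal $k\times k$ quantum minors. Its characteristic polynomial, in a central variable $t$, is $\mathrm{char}_q(X,t)=\sum_{k=0}^n(-1)^k\alpha_kt^{n-k}$.

\begin{theorem}\label{t:III}
Let $X$ be a $q$-Manin matrix. Suppose that $\mathrm{char}_q(X,t)=(t-\omega_1)\cdots(t-\omega_n)$ over an algebra containing the $\alpha_k$, where the $\omega_i$ need not commute. Then for every ribbon $D$ of size $m$,
\begin{equation}\label{e:III}
\sum_{|I|=m}\imm_D(X_I)=\sum_{\substack{u\in[n]^m\\\Asc(u)=D}}\omega_{u_1}\cdots\omega_{u_m}.
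\end{equation}
For the generic matrix such a factorization exists: the Bethe subalgebra embeds in $\Bbbk\langle\omega_1,\dots,\omega_n\rangle$ by $\alpha_k\mapsto\sum_{i_1<\dots<i_k}\omega_{i_1}\cdots\omega_{i_k}$.
\end{theorem}

\begin{proof}
The factorization says that $\alpha_k$ is the sum of the strictly increasing words of length $k$ in the $\omega_i$. So $\alpha_{c_1}\cdots\alpha_{c_l}$ is the sum of the words $u$ with $\Asc(u)\supseteq D$. Now \eqref{e:III} follows from Theorem \ref{t:trace} and \eqref{e:expand} by M\"obius inversion.

In the generic case $\alpha_1,\dots,\alpha_n$ are free generators by Theorem \ref{t:free}, so the stated map is well defined. If $U^D\neq0$, all columns of $D$ have length at most $n$. Filling each column with $1,2,\dots$ then gives a word with $\Asc(u)=D$. Thus the basis of Theorem \ref{t:GJ} is sent to nonzero sums over disjoint sets of words, and the map is injective.
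\end{proof}

\section{Ordinary Schur functions}

\subsection{Matrices satisfying an RTT relation}
The Yang--Baxter equation has played no part in the correspondences so far. Its role is to make the Bethe subalgebra commutative, as in \cite{DL} and \cite[Theorem 5.1]{JLZ1}.

\begin{theorem}\label{t:RTT}
Let $\check R$ be any invertible weight-preserving solution of the braid relation on $V\ot V$. Let $Q$ be the image of a polynomial in $\check R$, and assume that $A$ is Koszul. If $\check RX_1X_2=X_1X_2\check R$, then $X$ is an $A$-Manin matrix and $\imm_{F,\mu}(X)$ depends only on the commutative image of $F$. Hence \eqref{e:II} holds for ordinary symmetric functions $F$ and $G$.
\end{theorem}

\begin{proof}
Since $X_1X_2$ commutes with $\check R$, it preserves $Q$. Let $b$ be the operator of the braid that carries the first $r$ strands across the last $s$. Then $b\check R_ib^{-1}=\check R_{i+s}$ for $i<r$, and $b\check R_{r+i}b^{-1}=\check R_i$ for $1\leq i<s$. So $b$ maps $\Lambda^r\ot\Lambda^s$ onto $\Lambda^s\ot\Lambda^r$. It commutes with $X_1\cdots X_{r+s}$ and with $\Pc_\mu$, so these two spaces have the same weight traces. The homomorphism $F\mapsto\sum_\mu\imm_{F,\mu}(X)z^\mu$ therefore sends $\mathbf e_r$ and $\mathbf e_s$ to commuting elements.
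\end{proof}

This applies to $A_q(\Mat_n)$ for all $\Bbbk$ and $q$. In that generality the simple comodules are classified by their highest weights, so their formal characters are linearly independent. Also, for each partition $\lambda$ with at most $n$ parts there is a Weyl comodule with character $s_\lambda$ \cite{PW}.

\begin{theorem}\label{t:allq}
Let $X$ be the generator matrix of $A_q(\Mat_n)$, over any field and for any $q\ne0$. Let $F$ be an integer combination of the $\mathbf r_D$ of size $m$. Let $U$ be a comodule whose character is the commutative image of $F$ in $n$ variables. Then $\tr_\mu U=\imm_F(X_I)$. If $U$ is the Weyl comodule of $\lambda$, then
\[
\Imm_{\chi_q^\lambda}(X_I)=m_{q^2}(I)\,\tr_\mu U,
\]
where $\chi_q^\lambda$ is the character of the Specht module.
\end{theorem}

\begin{proof}
Write $F=\sum_D\gamma_D\mathbf e_D$ with $\gamma_D\in\mathbb Z$. The classes $[U]$ and $\sum_D\gamma_D[\Lambda_D]$ have the same character, so they are equal in the Grothendieck group. Additivity of $\tr_\mu$ gives the first assertion.

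Now take $F$ with commutative image $s_\lambda$, for instance from the dual Jacobi--Trudi formula. For transcendental $q\in\mathbb C$, the first assertion and \eqref{e:JLZ}, which is \cite[Theorem 3.4]{JLZ1}, give $\Imm_{\chi_q^\lambda}(X_I)=m_{q^2}(I)\imm_F(X_I)$. Both sides expand in the basis of ordered monomials with coefficients in $\mathbb Z[q,q^{-1}]$. So the identity specializes to every $\Bbbk$ and $q$.
\end{proof}

\subsection{Ribbons cannot be replaced by partitions}
Let $Z_\lambda$ be the central idempotent of the semisimple algebra $\mathcal H_m$ attached to $\lambda$. For $q=1$, the element $\tr(Z_\lambda X_1\cdots X_m)$ is a nonzero multiple of the sum of the normalized symmetrized principal $\lambda$-immanants, the candidates suggested in \cite[\S9.3]{CFR}.

\begin{theorem}\label{t:nogo}
Let $X$ be the generic $q$-Manin matrix and $n\ge2$. In \textup{(2)} and \textup{(3)} assume that $\Bbbk=\mathbb C$, that $q=1$ or $q$ is not a root of unity, and that $\lambda\vdash m\le n$.
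\begin{enumerate}
\item The elements $\imm_{s_\lambda}(X_I)$ of $A_q(\Mat_n)$ have no lifts to $\Mc_q(n)$, with the same row and column weights, that satisfy correspondence II for Schur functions.
\item The comodule $U^\lambda$ lifts to $\Mc_q(n)$ if and only if $\lambda$ is a hook.
\item The element $\tr(Z_\lambda X_1\cdots X_m)$ lies in the Bethe subalgebra if and only if $\lambda$ is $(m)$, $(1^m)$ or $(2,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The lifts for $s_{(1)}$ must be the $x_{ii}$, and the lift for $s_{(1,1)}$ and $I=(1,1)$ must be $0$. Let $d$ be the lift for $s_{(1,1)}$ and $I=(1,2)$. By \eqref{e:manin}, it is a nonzero combination of $x_{11}x_{22}$, $x_{22}x_{11}$ and ${\det}_q(X_{\{1,2\}})$. The relation $s_{(1)}s_{(1,1)}=s_{(1,1)}s_{(1)}$, for the multiset $(1,1,2)$, would force $x_{11}d=dx_{11}$. This contradicts Theorem \ref{t:free}.

(2) A lift of $U^\lambda$ is simple, so it is some $U^D$ by Lemma \ref{l:koszul}. Evaluating \eqref{e:expand} at the identity matrix shows that $U^D$ has character $s_D$. Every $D$ is the descent set of a hook tableau, so $s_D=s_\lambda$ forces $\lambda$ to be a hook. Conversely, every hook is a ribbon.

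(3) For each $D$ choose an $A_q(\Mat_n)$-subcomodule $W_D$ complementary to $\Lambda_D\cap N_D=\sum_{D'\supsetneq D}\Lambda_{D'}$ in $\Lambda_D$. By descending induction, $\Lambda_D=\sum_{D'\supseteq D}W_{D'}$. A count of dimensions shows that this is a decomposition \eqref{e:split}.

The isotypic projection $Z_\lambda$ preserves each $W_D$. So for $f\in\Sc_m$ with diagonal blocks $f_D$ we have $\tr(Z_\lambda f)=\sum_D\tr(Z_\lambda f_D)$. By Theorem \ref{t:GJ}, this functional lies in the Bethe subalgebra exactly when $Z_\lambda$ is a scalar on each $W_D$. Equivalently, no standard tableau of shape $\lambda$ has the same descent set as a standard tableau of another shape.

This condition holds for rows, for columns, and for $(2,1)$. It fails if $\lambda$ is not a hook, since every descent set belongs to a hook tableau. There remains $\lambda=(m-k,1^k)$ with $m\ge4$ and $1\le k\le m-2$. Every $k$-subset of $[m-1]$ is a descent set for this shape, so it suffices to find a non-hook tableau with $k$ descents. The two tableaux of shape $(2,2)$ have one and two descents. Placing the next letter at the end of the first row adds no descent, and placing it at the bottom of the first column adds one. In this way every $k$ with $1\le k\le m-2$ is attained.
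\end{proof}

\begin{thebibliography}{JLZ3}

\bibitem[CFR]{CFR} A. Chervov, G. Falqui and V. Rubtsov, \emph{Algebraic properties of Manin matrices 1}, Adv. in Appl. Math. 43 (2009), 239--315; arXiv:0901.0235.

\bibitem[DL]{DL} M. Domokos and T. H. Lenagan, \emph{Conjugation coinvariants of quantum matrices}, Bull. London Math. Soc. 35 (2003), 503--512.

\bibitem[GLZ]{GLZ} S. Garoufalidis, T. T. Q. L\^e and D. Zeilberger, \emph{The quantum MacMahon Master Theorem}, Proc. Natl. Acad. Sci. USA 103 (2006), 13928--13931.

\bibitem[GKL]{GKL} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. 112 (1995), 218--348.

\bibitem[Ge]{Ge} I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. 34, Amer. Math. Soc., 1984.

\bibitem[Go]{Go} S. Goto, \emph{Maximal Buchsbaum modules over regular local rings and a structure theorem for generalized Cohen--Macaulay modules}, Adv. Stud. Pure Math. 11 (1987), 39--64.

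\bibitem[GJ]{GJ} I. P. Goulden and D. M. Jackson, \emph{Immanants, Schur functions, and the MacMahon master theorem}, Proc. Amer. Math. Soc. 115 (1992), 605--612.

\bibitem[HL]{HL} P. H. Hai and M. Lorenz, \emph{Koszul algebras and the quantum MacMahon master theorem}, Bull. London Math. Soc. 39 (2007), 667--676.

\bibitem[JLZ1]{JLZ1} N. Jing, Y. Liu and J. Zhang, \emph{Quantum Littlewood correspondences}, arXiv:2505.00406.

\bibitem[JLZ2]{JLZ2} N. Jing, Y. Liu and J. Zhang, \emph{Super-immanants and Littlewood correspondences}, arXiv:2603.21893.

\bibitem[JLZ3]{JLZ3} N. Jing, Y. Liu and J. Zhang, \emph{Quantum super Littlewood correspondences}, arXiv:2604.20212.

\bibitem[Kl]{Kl} A. A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. 35 (1990), 337--375.

\bibitem[KS]{KS} M. Konvalinka and M. Skandera, \emph{Generating functions for Hecke algebra characters}, Canad. J. Math. 63 (2011), 413--435.

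\bibitem[Ko]{Ko} B. Kostant, \emph{Immanant inequalities and $0$-weight spaces}, J. Amer. Math. Soc. 8 (1995), 181--186.

\bibitem[KV]{KV} B. Kriegk and M. Van den Bergh, \emph{Representations of non-commutative quantum groups}, Proc. London Math. Soc. 110 (2015), 57--82.

\bibitem[Li]{Li} D. E. Littlewood, \emph{The theory of group characters and matrix representations of groups}, Oxford University Press, 1940.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Quantum groups and non-commutative geometry}, CRM, Universit\'e de Montr\'eal, 1988.

\bibitem[MW]{MW} R. Merris and W. Watkins, \emph{Inequalities and identities for generalized matrix functions}, Linear Algebra Appl. 64 (1985), 223--242.

\bibitem[PW]{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991), no. 439.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

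\bibitem[Po]{Po} L. Positselski, \emph{Relation between the Hilbert series of dual quadratic algebras does not imply Koszulity}, Funct. Anal. Appl. 29 (1995), 213--217.

\bibitem[RV]{RV} T. Raedschelders and M. Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, Adv. Math. 305 (2017), 601--660.

\bibitem[Ro]{Ro} J.-E. Roos, \emph{On the characterisation of Koszul algebras. Four counter-examples}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 15--20.

\bibitem[Va]{Va} K. VandeBogert, \emph{Ribbon Schur functors}, Algebra Number Theory 19 (2025).

\end{thebibliography}

\end{document}
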